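\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Per}{\operatorname{Per}_\sigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{Regularity beyond scaling and trivialization of cones\\
for a nonlocal free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimizers of the sum of a fractional Dirichlet energy of order $s$ and a nonlocal perimeter of order $\sigma<2s$. For $\sigma$ above an absolute constant $\sigma_0<1$, we prove in every dimension that one-phase minimizers are more regular than scaling predicts, that their free boundary is regular outside a set of codimension eight, and that the function vanishes identically in every minimizing cone.

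We also show that the natural linear $C^s$ estimate is false in high dimension. For $s\ge1/2$, the best exponent valid in all dimensions tends to $2s-1$ as $\sigma\to1$.
\end{abstract}

\tableofcontents

\section{Introduction}

In free boundary problems with surface tension, the energy has a bulk part, depending on a state parameter $u$, and an interfacial part, depending on the set where $u$ is positive. The two parts scale alike for exactly one degree of homogeneity of $u$, and this degree dictates a first H\"older estimate. The finer question is whether minimizers do better. In the classical model of \cite{ACKS} they do: the scaling exponent is $1/2$, but minimizers are Lipschitz, so that at small scales the free boundary is governed by the perimeter alone.

Long-range interactions were brought into the perimeter in \cite{CSV}, and into both terms in \cite{DSV}. The latter paper contains a monotonicity formula, a blow-up analysis and a classification of planar cones. For the one-phase problem, Dipierro and Valdinoci \cite{DV} then proved density estimates and H\"older continuity with the scaling exponent. Both \cite{DSV} and \cite{DV} leave open two questions. What is the optimal regularity, and is it better than the scaling one? Are the minimizing cones trivial? For a fractional Dirichlet energy coupled with the classical perimeter, see \cite[Chapter 6]{Lo}, where the perimeter is shown to prevail if $s<1/2$.

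The aim of this paper is to address these questions in all dimensions, for perimeters whose order exceeds an absolute constant.

Let us describe the setting. Given $n\ge2$, $s,\sigma\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\R^n$, let $Q_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$ and
$$
\D_\Omega(u):=\iint_{Q_\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad
\Per(E,\Omega):=\frac12\iint_{Q_\Omega}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+\sigma}}\,dx\,dy .
$$
A pair $(u,E)$ is \emph{admissible} if $u\ge0$ a.e.\ in $E$ and $u\le0$ a.e.\ outside $E$. It is \emph{minimizing in $\Omega$} if $\D_\Omega(u)+\Per(E,\Omega)$ is finite and minimal among the admissible pairs $(v,F)$ which agree with $(u,E)$ outside $\Omega$ and satisfy $v-u\in H^s(\R^n)$. We write
$$
\beta:=s-\frac\sigma2,\qquad \Lambda(u):=\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\,dx .
$$
The rescaling $(r^{-\beta}u(r\,\cdot),E/r)$ preserves minimality, and $\beta$ is the H\"older exponent obtained in \cite{DV}. A constant is called \emph{absolute} if it does not depend on any parameter, in particular not on $n$.

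Our main result is the following.

\begin{theorem}[Regularity beyond scaling]\label{REG}
There exist absolute constants $\sigma_0\in(0,1)$ and $C_\star>0$ with the following property. For every $\sigma\in[\sigma_0,1)$ and $s\in(\sigma/2,1)$ there is $\alpha\in(0,1)$, depending only on $s$ and $\sigma$, such that
$$
\alpha>s-\frac\sigma2,\qquad \alpha\ge 2s-1-C_\star(1-\sigma),
$$
and, in every dimension, each pair $(u,E)$ that is minimizing in $B_1$, with $u\ge0$ a.e.\ outside $B_1$, satisfies
\begin{equation}\label{LIN}
\|u\|_{C^\alpha(B_{1/2})}\le C\,\Lambda(u),
\end{equation}
where $C$ depends only on $n$, $s$ and $\sigma$.
\end{theorem}

As in \cite{DSV}, a \emph{minimizing cone} is a pair that is minimizing in every ball, with $E$ a cone and $u$ positively homogeneous of degree $\beta$. The next statement needs no sign assumption.

\begin{theorem}[Trivialization of cones]\label{CONE}
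Let $\sigma\in[\sigma_0,1)$ and $s\in(\sigma/2,1)$. If $(u,E)$ is a minimizing cone in $\R^n$, then $u\equiv0$ and $E$ minimizes $\Per$ in every ball.
\end{theorem}

The free boundary thus inherits the regularity of nonlocal minimal surfaces.

\begin{corollary}[Regularity of the free boundary]\label{FB}
In the setting of Theorem \ref{REG}, after possibly increasing the absolute constant $\sigma_0$, the set $\partial E\cap B_1$ is a $C^{1,\gamma}$ hypersurface, for some $\gamma>0$, outside a relatively closed set $\Sigma$, and $u\in C^s_{\rm loc}(B_1\setminus\Sigma)$. The set $\Sigma$ is empty if $n\le7$ and has Hausdorff dimension at most $n-8$ if $n\ge8$.
\end{corollary}

The bound $n-8$ is attained by $u\equiv0$ and the Simons cone, whose minimality was proved in \cite{NP,dPW}. Corollary \ref{FB} and the Lipschitz estimate of \cite{ACKS} suggest that \eqref{LIN} should hold with $\alpha=s$. It does not.

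\begin{theorem}[Optimality of the exponent]\label{OPT}
Let $s\in(0,1)$ and $\max\{2s-1,0\}<\alpha\le s$. There is $\sigma_1<1$ such that, for every $\sigma\in(\sigma_1,1)$ and all sufficiently large $n$, there exist minimizing pairs $(u_j,E_j)$ in $B_1\subset\R^n$, with $u_j\ge0$ and $u_j\not\equiv0$, for which
$$
\lim_{j\to+\infty}\frac{\|u_j\|_{C^\alpha(B_{1/2})}}{\Lambda(u_j)}=+\infty .
$$
\end{theorem}

Hence, for each $s\in[1/2,1)$, the supremum of the exponents for which \eqref{LIN} holds in all dimensions converges to $2s-1$ as $\sigma\to1$.

These results have two limitations. The range $\sigma<\sigma_0$ remains open. Also, Theorem \ref{OPT} disproves the estimate \eqref{LIN}, but it does not exhibit an individual minimizer outside $C^s$.

The starting point of the proof is an idea of \cite{ACKS}: the positivity set is mean convex, so the distance from its complement can serve as a barrier. In our case the set is mean convex only in a nonlocal sense, and the distance need not be superharmonic. We replace superharmonicity with a Gaussian comparison for the distribution of the distance, which is insensitive to the dimension.

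Theorem \ref{OPT} is built on the two-sheeted stationary cones found by D\'avila, del Pino and Wei \cite{DdPW}, whose complement becomes very thin as $\sigma\to1$. They are stable for $n\ge8$ by \cite{GQWZ}. We need their minimality in high dimension, and we prove it directly. Other nonlocal Lawson cones were shown to be minimizing in \cite{NP,dPW,Pa}.

The paper proceeds as follows. Section \ref{EXT} collects basic facts on minimizers and their extension. Section \ref{GAU} contains the Gaussian estimates. Theorem \ref{REG} is proved in Section \ref{DEC}, Theorem \ref{CONE} and Corollary \ref{FB} in Section \ref{CON}, and Theorem \ref{OPT} in Section \ref{SHA}.

\section{An extended problem}\label{EXT}

In this section we localize the equation for $u$ by adding one variable, and we recall the diffusion associated with the extension. In Sections \ref{EXT}--\ref{DEC} we assume that $s>\sigma/2$ and that $(u,E)$ is minimizing in $B_1$, with $u\ge0$ outside $B_1$. We set
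$$
K:=\{x:\ |B_r(x)\setminus E|>0\text{ for all }r>0\},\qquad \OO:=\R^n\setminus K,\qquad d(x):=\operatorname{dist}(x,K).
$$
The set $\OO$ is open and is contained in $E$ up to a null set.

\begin{lemma}\label{BAS}
The function $u$ is nonnegative, is continuous in $B_1$, vanishes on $K\cap B_1$, and satisfies $(-\Delta)^su=0$ in $\OO\cap B_1$. Moreover, $u\le C\Lambda(u)$ in $B_{15/16}$, with $C=C(n,s)$.
\end{lemma}

\begin{proof}
Nonnegativity is \cite[Lemma 3.3]{DSV}. Hence $u=0$ a.e.\ outside $E$. Let $0\le\phi\in C_0^\infty(B_1)$ and $\eps>0$. The pair $((u-\eps\phi)^+,E)$ is admissible, and taking the positive part does not increase $\D_{B_1}$. Thus $(-\Delta)^su\le0$ in $B_1$, and the upper bound follows from the mean value inequality \cite[Section 2]{Si}. If $\phi$ is supported in $\OO$, then $(u+\eps\phi,E)$ is admissible too, which gives the equation.

Continuity near the points of $\partial E\cap B_1$ follows from \cite[Theorem 1.1]{DV} after translation and scaling. Near any other point of $B_1$, the function $u$ is either $s$-harmonic or zero. By continuity, $u=0$ on $K\cap B_1$.
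\end{proof}

If $K$ is empty, \eqref{LIN} is an interior estimate for $s$-harmonic functions, so we assume $K\ne\varnothing$.

Let $U(x,z)$ be the Poisson extension of $u$ from \cite{CS}, taken even in $z$. It solves $\operatorname{div}(|z|^{1-2s}\nabla U)=0$ for $z\ne0$, and also across $(\OO\cap B_1)\times\{0\}$. Even weak solutions of this equation are smooth \cite{STV}, hence they are smooth functions of $x$ and $w:=z^2$. Therefore $V(x,w):=U(x,\sqrt w)$ is smooth in $(B_1\times[0,+\infty))\setminus(K\times\{0\})$, where it solves
$$
\mathcal LV:=\Delta_xV+4w\,V_{ww}+4(1-s)\,V_w=0 .
$$
By Lemma \ref{BAS}, $V$ is continuous on $\overline B_{7/8}\times[0,1]$, and there $0\le V\le M\Lambda(u)$, with $M=M(n,s)$.

Let $(X_t,W_t)$ be the diffusion with generator $\mathcal L$, started at $(x_0,w_0)$; its link with the fractional Laplacian goes back to \cite{MO}. The two components are independent. The first is a Brownian motion, and $X_t$ has the law of $x_0+\sqrt{2t}\,G$, with $G$ a standard Gaussian vector. The second is a squared Bessel process of dimension $2-2s$, run at double speed \cite[Chapter XI]{RY}. The laws are invariant under the scaling $(x,w,t)\mapsto(rx,r^2w,r^2t)$. We put
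$$
\zeta:=\inf\{t\ge0:\ X_t\in K\text{ and }W_t=0\}.
$$
We shall use the generalized arcsine law: the last zero of $W$ in $(0,t]$, on the event that there is one, has density
\begin{equation}\label{ARC}
\frac{\sin\pi s}{\pi}\,\tau^{s-1}(t-\tau)^{-s}e^{-w_0/(4\tau)},\qquad \tau\in(0,t).
\end{equation}
For $w_0=0$ this is the classical Dynkin--Lamperti law. The general case follows by convolution with the density $\Gamma(s)^{-1}(w_0/4)^s\tau^{-1-s}e^{-w_0/(4\tau)}$ of the first zero.

Finally, for even functions on $S^n\subset\R^{n+1}$ we consider the quotient
$$
\mathcal R(\phi):=\frac{\int_{S^n}|z|^{1-2s}|\nabla_{S^n}\phi|^2}{\int_{S^n}|z|^{1-2s}\phi^2}.
$$
An even eigenfunction with eigenvalue $\gamma(\gamma+n-2s)$, $\gamma>0$, extends to a weak solution in $\R^{n+1}$ that is homogeneous of degree $\gamma$. This solution is smooth, so $\gamma\ge1$. Consequently
\begin{equation}\label{GAP}
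\mathcal R(\phi)\ge n+1-2s\qquad\text{if }\int_{S^n}|z|^{1-2s}\phi=0 .
\end{equation}

\section{Gaussian estimates for the distance function}\label{GAU}

The purpose of this section is to encode both the curvature of $E$ and the distribution of $d$ in a single function of one variable. Let $\Phi$ be the distribution function of a standard real Gaussian variable $g$, which we take independent of $W$. Fix $x_0\in\OO$ and a point $y\in K$ with $|x_0-y|=d(x_0)$. Define the continuous function $m:(0,+\infty)\to\R$ by
$$
\Phi(m(t)):=\P\big(y+\sqrt{2t}\,G\in\OO\big).
$$
The first lemma expresses the nonlocal mean convexity of $E$.

\begin{lemma}\label{CUR}
If $y\in B_1$, then
\begin{equation}\label{MC}
\int_0^{+\infty}\Big(\Phi(m(t))-\frac12\Big)\frac{dt}{t^{1+\sigma/2}}\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $u\ge0$, the pair $(u,E\cup A)$ is admissible for every $A\subset B_1$. So $\Per(E,B_1)\le\Per(E\cup A,B_1)$, that is, $E$ is a variational supersolution in the sense of \cite{CRS}. The ball $B:=B_{d(x_0)}(x_0)$ touches $\partial E$ from inside at $y$. By \cite[Theorem 5.1]{CRS}, the principal value of $\int(\chi_E-\chi_{\R^n\setminus E})|x-y|^{-n-\sigma}dx$ is then nonpositive. The same holds with $\OO$ in place of $E$.

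Now write $\chi_\OO-\chi_K=(\chi_B-\chi_{\R^n\setminus B})+2\chi_{\OO\setminus B}$. The average of the first term on $\partial B_r(y)$ is $O(r)$, and the second term is nonnegative. We may thus insert the identity
\begin{equation}\label{SUB}
|x|^{-n-\sigma}=c_{n,\sigma}\int_0^{+\infty}(4\pi t)^{-n/2}e^{-|x|^2/(4t)}\frac{dt}{t^{1+\sigma/2}}
\end{equation}
and exchange the integrals, which gives \eqref{MC}.
\end{proof}

The second lemma says that $d(X_t)$ is dominated by a one-dimensional Gaussian variable, shifted by the same $m(t)$.

\begin{lemma}\label{QUA}
For every $t>0$ and $\ell\ge0$,
$$
\P\big(d(X_t)>\ell\big)\le\P\Big(d(x_0)+\sqrt{2t}\,\big(g+m(t)\big)>\ell\Big)=\Phi\Big(m(t)+\frac{d(x_0)-\ell}{\sqrt{2t}}\Big).
$$
\end{lemma}

\begin{proof}
We use two classical inequalities. If $A\subset\R^n$ is a Borel set with $\P(G\in A)=\Phi(\mu)$, then
$$
\P(G+v\in A)\le\Phi(\mu+|v|),\qquad \P(G\in A+\overline B_r)\ge\Phi(\mu+r).
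$$
The first follows from the Neyman--Pearson lemma. The second is the Gaussian isoperimetric inequality \cite{Bo}.

Let $d_0:=d(x_0)$ and $e:=(x_0-y)/d_0$. Suppose first that $\ell\le d_0$. If $d(X_t)>\ell$, then $X_t-\ell e\in\OO$. As $X_t-\ell e$ has the law of $y+(d_0-\ell)e+\sqrt{2t}\,G$, the first inequality gives the claim. In particular, $\P(d(X_t)>d_0)\le\Phi(m(t))$.

If $\ell>d_0$, then $\{d>\ell\}+\overline B_{\ell-d_0}\subseteq\{d>d_0\}$, and the claim follows from the last bound and the second inequality.
\end{proof}

\section{Decay estimates from the free boundary}\label{DEC}

Here we bound $u$ by a power of $d$. The precise statement is the following.

\begin{proposition}\label{PRO}
There exist absolute constants $C_\star>0$ and $\alpha_\star\in(0,1/16]$ with the following property. Let $\sigma\in[1/2,1)$, $\alpha>0$ and $\kappa:=\alpha+1-2s$. Assume that one of the following holds:
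\begin{itemize}
\item[\rm(I)] $\kappa\le-C_\star(1-\sigma)$;
\item[\rm(II)] $\kappa=2(1-\sigma)\le1/16$ and $\alpha\le\alpha_\star$.
\end{itemize}
Then $u\le C\Lambda(u)\,d^\alpha$ in $B_{3/4}$, with $C=C(n,s,\sigma,\alpha)$.
\end{proposition}

In both cases $\alpha<\min\{1,2s\}$ and $\kappa\in(-1,1/16]\setminus\{0\}$, and we assume this throughout the section. We work with the barrier
$$
\Psi(\xi,w):=\big((\xi^+)^2+bw\big)^{\alpha/2},\qquad b:=1+3\kappa^+,
$$
where $\kappa^\pm:=\max\{\pm\kappa,0\}$. If the estimate fails, $V$ is touched from above by this barrier. The contact yields lower bounds on $m$, which turn out to contradict \eqref{MC}.

\subsection{Contact points}

We first turn the contact into an inequality for the diffusion.

\begin{lemma}\label{TOU}
For every $\nu>0$ there is $L=L(n,s,\alpha,\nu)$ with the following property. Suppose that $u(\bar x)>L\Lambda(u)\,d(\bar x)^\alpha$ for some $\bar x\in B_{3/4}$. Then, after a dilation of $\OO$, there exist $x_0\in\OO$, $w_0\ge0$ and $\eps\in(0,1)$ such that \eqref{MC} holds,
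\begin{equation}\label{NOR}
\delta:=d(x_0)-\eps\ge0,\qquad \delta^2+bw_0=1,
\end{equation}
and, for every $t>0$,
\begin{equation}\label{KEY}
1\le\E\Big[\Psi\big(d(X_t)-\eps,W_t\big)\,\chi_{\{\zeta>t\}}\Big]+\nu t .
\end{equation}
\end{lemma}

\begin{proof}
We only use the properties listed in Section \ref{EXT} and Lemma \ref{CUR}, so we may divide $u$ by $\Lambda(u)$ and assume $\Lambda(u)=1$. Let
$$
\varphi(x,w):=|x-\bar x|^2+w,\qquad \mathcal Q:=\{w\ge0,\ \varphi<2^{-8}\},
$$
and $\mu_0:=u(\bar x)-Ld(\bar x)^\alpha>0$. For small $\eps>0$, let $(x_0,w_0)$ be a maximum point in $\overline{\mathcal Q}$ of
$$
V(x,w)-L\Psi(d(x)-\eps,w)-2^{10}M\varphi(x,w).
$$
The maximum value $\mu$ is at least $\mu_0$. Since $V\le M$, we have $\varphi(x_0,w_0)<2^{-10}$. Defining $r\ge0$ by $r^\alpha=\Psi(d(x_0)-\eps,w_0)$, we also have $Lr^\alpha\le M$. Hence $r\le1/64$ if $L$ is large.

If $r\le\eps$, the point $(x_0,w_0)$ lies within $3\eps$ of $K\times\{0\}$, where $V$ vanishes. As $V(x_0,w_0)\ge\mu_0$ and $V$ is uniformly continuous, this is impossible for small $\eps$. Thus $r>\eps$. In particular $d(x_0)\le2r$, so the points of $K$ closest to $x_0$ lie in $B_1$.

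Next we claim that $d(x_0)\ge\eps$. Otherwise $w_0>0$, and the barrier equals $(bw)^{\alpha/2}$ near $(x_0,w_0)$. Since $\mathcal Lw^{\alpha/2}=-\alpha(2s-\alpha)w^{\alpha/2-1}$, $w_0<1$ and $\mathcal L\varphi\le2n+4$, at the maximum point we would get
$$
0=\mathcal LV\le-L\alpha(2s-\alpha)+2^{10}M(2n+4),
$$
which is false for large $L$. So the claim holds, and Lemma \ref{CUR} gives \eqref{MC}.

Now start the diffusion at $(x_0,w_0)$ and let $\tau$ be its exit time from $\mathcal Q$. Dynkin's formula, applied to a smooth cutoff of $\varphi$, gives $\P(\tau\le t)\le C_nt$. By It\^o's formula, $V(X_t,W_t)$ stopped at $\min\{\tau,\zeta\}$ is a bounded martingale, and it vanishes if stopped at $\zeta$. Therefore
$$
V(x_0,w_0)\le\E\big[V(X_t,W_t)\,\chi_{\{t<\min\{\tau,\zeta\}\}}\big]+C_nMt .
$$
In $\mathcal Q$ we have $V\le L\Psi(d-\eps,w)+2^{10}M\varphi+\mu$, with equality at $(x_0,w_0)$. Also $\mu>0$, $\varphi\ge0$ and $\E\varphi(X_t,W_t)\le\varphi(x_0,w_0)+(2n+4)t$. It follows that
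$$
r^\alpha\le\E\Big[\Psi\big(d(X_t)-\eps,W_t\big)\,\chi_{\{\zeta>t\}}\Big]+\frac{C(n,s)}{L}\,t .
$$
We dilate by the factor $1/r$. This preserves \eqref{MC}, and it gives \eqref{NOR} and \eqref{KEY} as soon as $C(n,s)r^{2-\alpha}/L\le\nu$.
\end{proof}

\subsection{Estimates at short times}

From now on no constant depends on the dimension. The next lemma gives a lower bound on $m$ whose leading coefficient is proportional to $\kappa$.

\begin{lemma}\label{SHO}
Assume \eqref{NOR} and \eqref{KEY}, with $\nu<\alpha|\kappa|/2$. Then, for an absolute constant $C_0>0$,
\begin{equation}\label{HEAD}
\Phi(m(t))-\frac12\ge\frac{\kappa^--12\kappa^+}{4\sqrt\pi}\,\sqrt t-C_0t\qquad\text{for all }t\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in(0,1]$ and $\lambda\in[-1,1]$, and set
$$
\xi:=\delta+\sqrt{2t}\,g+\lambda t,\qquad Q:=\xi^2+bW_t .
$$
The moments of $Q-1$ are polynomials in $t$, whose linear terms are computed from the generator. With absolute constants in the remainders,
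\begin{gather*}
\E(Q-1)=\big(2+2\delta\lambda+4b(1-s)\big)t+O(t^2),\\
\E(Q-1)^2=8(\delta^2+b^2w_0)\,t+O(t^2),\qquad \E(Q-1)^3=O(t^2).
\end{gather*}
The fourth derivative of $q^{\alpha/2}$ is negative, so for all $q\ge0$
$$
q^{\alpha/2}\le1+\frac\alpha2(q-1)-\frac{\alpha(2-\alpha)}8(q-1)^2+\frac{\alpha(2-\alpha)(4-\alpha)}{48}(q-1)^3 .
$$
Using $bw_0=1-\delta^2$, we obtain, for an absolute constant $C_1$,
\begin{equation}\label{TAY}
\E Q^{\alpha/2}\le1+\alpha t\,(S+\delta\lambda+C_1t),\qquad S:=1-b(1-\kappa)+(2-\alpha)(b-1)\delta^2 .
\end{equation}
If $\kappa<0$, then $S=\kappa$. If $0<\kappa\le1/16$, then $1-b(1-\kappa)=-2\kappa+3\kappa^2\le-\kappa$. In both cases
\begin{equation}\label{SSS}
S\le-|\kappa|+6\kappa^+\delta^2 .
\end{equation}

Clearly $\Psi(\xi,W_t)\le Q^{\alpha/2}$. This can be improved when $\delta$ is small: there is an absolute $c_1>0$ such that
\begin{equation}\label{GAIN}
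\E\Psi(\xi,W_t)\le\E Q^{\alpha/2}-c_1\alpha t\qquad\text{if }\delta<\sqrt t\text{ and }t\le1/49 .
\end{equation}
Indeed, $\E[bW_t]\le2$, so the event $\{-3\le g\le-2,\ bW_t\le3\}$ has probability bounded below by an absolute constant. On this event $-1\le\xi\le-\sqrt t/2$ and $Q\le4$. There, by concavity,
$$
Q^{\alpha/2}-\Psi(\xi,W_t)\ge\frac\alpha2\,Q^{\alpha/2-1}\xi^2\ge\frac{\alpha t}{32},
$$
which proves \eqref{GAIN}.

Now fix an absolute $t_0\le1/49$ with $C_1\sqrt{t_0}\le1/2$ and $C_1t_0\le c_1$. For $t\le t_0$ choose
$$
\lambda:=\frac{\kappa^-}2-6\kappa^+-C_1\sqrt t\in[-1,1].
$$
By \eqref{SSS}, $S+\delta\lambda\le-|\kappa|/2-C_1\delta\sqrt t$. The term $C_1t$ in \eqref{TAY} is thus absorbed by $-C_1\delta\sqrt t$ if $\delta\ge\sqrt t$, and by \eqref{GAIN} otherwise. Hence
$$
\E\Psi(\xi,W_t)\le1-\frac{\alpha|\kappa|}2\,t<1-\nu t .
$$
On the other hand, $\Psi$ is nondecreasing in its first variable and $X$ is independent of $W$. So \eqref{KEY} and Lemma \ref{QUA} give
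$$
1-\nu t\le\E\Psi\big(\delta+\sqrt{2t}\,(g+m(t)),W_t\big).
$$
Comparing the two inequalities, we find $m(t)>\lambda\sqrt{t/2}$. Since $\Phi(x)\ge\frac12+\frac{x}{\sqrt{2\pi}}-x^2$, this proves \eqref{HEAD} for $t\le t_0$. For $t\in(t_0,1]$ it suffices to enlarge $C_0$, as the left hand side of \eqref{HEAD} is at least $-1/2$.
\end{proof}

\subsection{Estimates for small exponents}

When $\alpha$ is small the barrier is almost constant, and \eqref{KEY} says that the diffusion rarely meets $K\times\{0\}$. This forces $m$ to be large.

\begin{lemma}\label{KIL}
For every $t_1\in(0,1/2]$ there is $p>0$, depending only on $t_1$, with the following property. If \eqref{NOR} and \eqref{KEY} hold with $s\in[1/4,3/4]$, $\alpha\le p/24$ and $\nu\le p/2$, then
$$
\big|\{t\in[t_1,2t_1]:\ m(t)>1\}\big|\ge\frac{t_1}2 .
$$
\end{lemma}

\begin{proof}
Suppose not. Then the compact set $J:=\{t\in[t_1,2t_1]:m(t)\le1\}$ has measure at least $t_1/2$. Let $t:=\max J\le1$.

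Since $d(x_0)\le2$, Lemma \ref{QUA} with $\ell=0$ shows that $\P(X_\tau\in K)\ge\Phi(-1-\sqrt{2/t_1})$ for all $\tau\in J$. Since $w_0\le1$, the density \eqref{ARC} is at least $e^{-1/(4t_1)}/5$ on $J$. If the last zero $\tau$ of $W$ in $(0,t]$ belongs to $J$ and $X_\tau\in K$, then $\zeta\le t$. By independence,
$$
\P(\zeta\le t)\ge p:=\frac{t_1}{10}\,e^{-1/(4t_1)}\,\Phi\big(-1-\sqrt{2/t_1}\big).
$$
On the other hand, $q^{\alpha/2}\le1+\alpha q/2$ for $q\ge0$. Therefore \eqref{KEY}, Lemma \ref{QUA} and $m(t)\le1$ give
$$
1\le\P(\zeta>t)+\frac\alpha2\,\E\Big[\big(1+\sqrt2\,(|g|+1)\big)^2+bW_t\Big]+\nu\le1-p+11\alpha+\nu<1,
$$
a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{REG}}

We now add up the contributions of the different times.

\begin{proof}[Proof of Proposition \ref{PRO}]
Set $C_\star:=2\sqrt\pi\,(2C_0+3)$. Fix an absolute $t_1\le1/2$ with $(2t_1)^{-1/4}\ge12\,(2C_0+10)$. Let $p$ be given by Lemma \ref{KIL}, and put $\alpha_\star:=\min\{p/24,1/16\}$. Take $\nu:=\min\{p/2,\alpha|\kappa|/4\}$ and let $L$ be given by Lemma \ref{TOU}. We claim that the estimate holds with $C=L$.

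If not, \eqref{MC}, \eqref{NOR} and \eqref{KEY} hold. Denote by $I$ the integral in \eqref{MC}. Using \eqref{HEAD} for $t\le1$ and $\Phi\ge0$ for $t>1$, and recalling that $\sigma\ge1/2$, we get
\begin{equation}\label{TOT}
I\ge\frac{\kappa^--12\kappa^+}{2\sqrt\pi\,(1-\sigma)}-2C_0-2 .
\end{equation}
In case (I) this gives $I\ge1$, contradicting \eqref{MC}.

In case (II) the right hand side of \eqref{TOT} is at least $-2C_0-9$. Also, $2s=1+\alpha-\kappa$ lies in $[15/16,17/16]$, so Lemma \ref{KIL} applies. On a subset of $[t_1,2t_1]$ of measure $t_1/2$ we then have $\Phi(m)-\frac12\ge\frac13$, whereas the bound \eqref{HEAD} used in \eqref{TOT} is negative. Hence
$$
I\ge-2C_0-9+\frac13\cdot\frac{t_1}2\,(2t_1)^{-1-\sigma/2}\ge-2C_0-9+\frac{(2t_1)^{-1/4}}{12}\ge1,
$$
which again contradicts \eqref{MC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{REG}]
Let $\sigma_0:=1-\alpha_\star/(4C_\star+4)$, and note that $2\beta=(2s-1)+(1-\sigma)>0$.

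If $2s-1\le\alpha_\star/2$, take $\alpha:=2s-1+2(1-\sigma)$. Then (II) holds, and $\alpha=2\beta+1-\sigma>\beta$. If $2s-1>\alpha_\star/2$, take $\alpha:=2s-1-C_\star(1-\sigma)$. Then (I) holds, and
$$
\alpha-\beta=\frac{2s-1}2-\Big(C_\star+\frac12\Big)(1-\sigma)>0 .
$$
In both cases Proposition \ref{PRO} gives $u\le C\Lambda(u)\,d^\alpha$ in $B_{3/4}$.

For $x\in\OO\cap B_{1/2}$ and $\varrho:=\min\{d(x),1/8\}$, the interior estimate for $s$-harmonic functions (see e.g.\ \cite[Corollary 5.7]{DV}) gives
$$
|\nabla u(x)|\le\frac C\varrho\Big(\sup_{B_\varrho(x)}u+\varrho^{2s}\int_{\R^n\setminus B_\varrho(x)}\frac{u(y)\,dy}{|x-y|^{n+2s}}\Big)\le C\Lambda(u)\,\varrho^{\alpha-1},
$$
where we used that $\alpha<2s$. Let $x,y\in B_{1/2}$. If $|x-y|\le d(x)/2$, we integrate this bound along the segment from $x$ to $y$. Otherwise both $d(x)$ and $d(y)$ are at most $3|x-y|$, and we use the decay estimate. In either case $|u(x)-u(y)|\le C\Lambda(u)|x-y|^\alpha$. Together with Lemma \ref{BAS}, this proves \eqref{LIN}.
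\end{proof}

\section{Minimizing cones and regularity of the free boundary}\label{CON}

In this section we draw the consequences of the strict inequality $\alpha>\beta$.

\subsection{Proof of Theorem \ref{CONE}}

We first show that $u$ does not change sign. Its extension has the form $U(X)=|X|^\beta\phi(X/|X|)$, where $X=(x,z)$. Let $\eta\in C_0^\infty(\R^{n+1}\setminus\{0\})$ be radial. For small $|\eps|$, the traces of $U+\eps\eta U^\pm$ form admissible pairs with $E$. By \cite[Lemma 2.1]{DV}, $U$ minimizes the weighted Dirichlet integral among such perturbations, so
$$
\int_{\R^{n+1}}|z|^{1-2s}\,\nabla U\cdot\nabla(\eta U^\pm)\,dX=0 .
$$
In polar coordinates this says that $\mathcal R(\phi^\pm)=\beta(\beta+n-2s)$ whenever $\phi^\pm\not\equiv0$. If both $\phi^+$ and $\phi^-$ were nontrivial, some nontrivial linear combination of them would have zero weighted mean and the same quotient. Since $\beta<1$, this would contradict \eqref{GAP}.

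Up to replacing $(u,E)$ with $(-u,\R^n\setminus E)$, we may therefore assume $u\ge0$. By Theorem \ref{REG}, $u\in C^\alpha(B_{1/2})$. As $u$ is homogeneous of degree $\beta\in(0,\alpha)$, it vanishes identically. Then $(u,F)$ is admissible for every set $F$, and so $E$ minimizes $\Per$. \qed

\subsection{Proof of Corollary \ref{FB}}

We show that $E$ is almost minimal. By Theorem \ref{REG} and scaling, $u\in C^\alpha_{\rm loc}(B_1)$. Let $x_0\in\partial E$ range in a compact subset of $B_1$, let $r$ be small, and let $F$ agree with $E$ outside $B_r(x_0)$. Take $\eta\in C_0^\infty(B_{2r}(x_0),[0,1])$ with $\eta=1$ in $B_r(x_0)$ and $|\nabla\eta|\le2/r$.

The pairs $(u+\eps\eta u,E)$ and $(u+\eps\eta^2u,E)$ are admissible for small $|\eps|$. So $u$ is orthogonal to $\eta u$ and to $\eta^2u$ for the bilinear form of $\D_{B_1}$. It follows that
$$
\D_{B_1}\big((1-\eta)u\big)-\D_{B_1}(u)=\iint_{\R^{2n}}\frac{u(x)u(y)\,(\eta(x)-\eta(y))^2}{|x-y|^{n+2s}}\,dx\,dy\le Cr^{n+2\alpha-2s}.
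$$
In the last step we used $u(x)\le C|x-x_0|^\alpha$ near $x_0$, together with $\alpha<2s$ and $\Lambda(u)<+\infty$. Since $((1-\eta)u,F)$ is admissible, we conclude that
\begin{equation}\label{ALM}
\Per(E,B_1)\le\Per(F,B_1)+Cr^{2(\alpha-\beta)}\,r^{n-\sigma}.
\end{equation}

Thus $E$ is almost minimal in the sense of \cite{CG}, with a modulus of power type. We use the following facts from \cite[Theorem 1.1 and Sections 2 and 4]{CG}. If such a boundary is sufficiently flat in a small ball, it is $C^{1,\gamma}$ in half of that ball. Blow-up sequences converge, along subsequences, to minimizers of $\Per$, and the boundaries converge locally in Hausdorff distance. In particular, singular points of a blow-up sequence can accumulate only at singular points of the limit.

By \cite{CV}, after increasing $\sigma_0$, the minimizing cones for $\Per$ are halfspaces in dimensions up to $7$. By the dimension reduction of \cite[Section 10]{CRS}, the singular set of a minimizer of $\Per$ in $\R^n$ is then $\mathcal H^k$-null for every $k\ge0$ with $k>n-8$.

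Let $\Sigma$ be the singular set of $\partial E$, and suppose that $\mathcal H^k(\Sigma)>0$ for such a $k$. Blowing up at a point where $\Sigma$ has positive upper $\mathcal H^k_\infty$-density, we obtain a minimizer whose singular set has positive $\mathcal H^k_\infty$-measure. This contradiction proves the assertions on $\Sigma$.

Finally, a function that is $s$-harmonic in a $C^{1,\gamma}$ domain and vanishes outside it is $C^s$ up to the boundary, and this holds locally \cite{RS}. Hence $u\in C^s_{\rm loc}(B_1\setminus\Sigma)$. \qed

\section{Optimality of the exponent}\label{SHA}

This section is devoted to Theorem \ref{OPT}. We construct a minimizing cone for $\Per$ with a very thin complement, on which $s$-harmonic functions decay slowly. Then we consider minimizing pairs of small amplitude close to it.

We write $n=N+1$ and $x=(x_1,x')\in\R\times\R^N$. For $A\in(0,1]$ we set
$$
f_0(x'):=\frac{A\,|x'|}{\sqrt N},\qquad \CC:=\{|x_1|>f_0(x')\}.
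$$
Here $p_t$ denotes the centered Gaussian density of variance $t$ in each coordinate. Using it in \eqref{SUB} changes only the constant.

\subsection{A stationary cone with thin complement}

Let $G'$ be a standard Gaussian vector in $\R^N$ and $e$ a unit vector. Define
$$
T_t:=\Big|e+A\sqrt{t/N}\,G'\Big|,\qquad
R(t):=\E\Big[\Phi\Big(\frac{1-T_t}{\sqrt t}\Big)+\Phi\Big(\frac{-1-T_t}{\sqrt t}\Big)\Big].
$$
For $x'\ne0$, the ratio $f_0(x'+\sqrt t\,G')/f_0(x')$ has the law of $T_{t/f_0(x')^2}$. So $R(t/f_0(x')^2)$ is the probability that $(f_0(x'),x')+\sqrt t\,G$ lies in $\CC$. The cone is stationary exactly when
$$
I_N(A):=\int_0^{+\infty}\Big(R(t)-\frac12\Big)\frac{dt}{t^{1+\sigma/2}}=0 .
$$
A stationary aperture exists by \cite{DdPW}. We need to locate it for large $N$.

\begin{lemma}\label{STA}
Let $A_0\in(0,1]$. There is $\sigma_1<1$ such that, for every $\sigma\in(\sigma_1,1)$, there is $A_1\in(0,A_0)$ with the following property: for all large $N$, $I_N(A)=0$ for some $A\in[A_1,A_0]$.
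\end{lemma}

\begin{proof}
We have
$$
0\le T_t-1-A\sqrt{t/N}\,G'\cdot e\le\frac{A^2t\,|G'|^2}{2N},\qquad \E\,\Phi\big(-A\,G'\cdot e/\sqrt N\big)=\frac12 .
$$
Since $\Phi$ is Lipschitz and $\Phi(-1/\sqrt t)\le C\sqrt t$, it follows that
\begin{equation}\label{DOM}
\Big|R(t)-\frac12\Big|\le C\min\{\sqrt t,1\},
\end{equation}
with $C$ absolute. So $I_N$ is continuous on $[0,1]$. As $N\to+\infty$, it converges pointwise to the continuous function $I_\infty$ obtained by replacing $T_t$ with $\sqrt{1+A^2t}$.

For $A=A_0$, the limit of $R(t)-\frac12$ equals $-A_0^2\sqrt t/\sqrt{8\pi}+O(t)$ as $t\to0$. Hence $I_\infty(A_0)<0$ when $\sigma$ is close to $1$. On the other hand,
$$
I_\infty(0)=\int_0^{+\infty}\Phi(-2/\sqrt t)\,t^{-1-\sigma/2}\,dt>0,
$$
so $I_\infty(A_1)>0$ for some small $A_1>0$. For large $N$ the function $I_N$ has the same signs at $A_0$ and $A_1$, and the claim follows by continuity.
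\end{proof}

\subsection{Minimality in high dimension}

After symmetrization, the perimeter splits into the convex energy of each sheet (compare \cite{CL}) and a concave interaction between the two sheets. In high dimension the convex part prevails, because a Gaussian step almost always moves away from the origin.

\begin{proposition}\label{MIN}
Let $\sigma\in(0,1)$, $A_1>0$, $A\in[A_1,1]$ and $I_N(A)=0$. If $N$ is large enough, depending on $\sigma$ and $A_1$, then $\CC$ is the unique minimizer of $\Per(\cdot,B_1)$ among the sets that agree with $\CC$ outside $B_1$.
\end{proposition}

\begin{proof}
Let $F$ be a competitor with finite perimeter. Let $2f(x')$ be the measure of the slice $\{x_1:(x_1,x')\notin F\}$, and set
$$
h:=f-f_0,\qquad \psi:=h/f_0\ge-1,\qquad \Theta(q):=\min\{q^2,|q|\},\qquad \mathcal I:=\int_{\R^N}f_0^{1-\sigma}\,\Theta(\psi)\,dx' .
$$
The function $h$ is bounded and has compact support, so $\mathcal I<+\infty$. In double integrals, a bar denotes evaluation at $y'$, and its absence evaluation at $x'$.

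Let $\Gamma_t(q):=\E|q+\sqrt t\,g|$, so that $\Gamma_t'(q)=2\Phi(q/\sqrt t)-1$ and $\Gamma_t''=2p_t$. For sets $J,\bar J\subset\R$ of measure $2f$ and $2\bar f$, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} gives
\begin{equation}\label{RIE}
\frac12\iint_{\R^2}|\chi_J(x_1)-\chi_{\bar J}(y_1)|\,p_t(x_1-y_1)\,dx_1\,dy_1\ge f+\bar f-\Gamma_t(f+\bar f)+\Gamma_t(f-\bar f),
\end{equation}
with equality for intervals centered at the origin. We apply \eqref{SUB} and \eqref{RIE} to the slices, and expand the right hand side of \eqref{RIE} around $(f_0,\bar f_0)$. In terms of the Taylor remainder
$$
\B_t(p,q):=\Gamma_t(p+q)-\Gamma_t(p)-\Gamma_t'(p)\,q=2\int_0^q(q-v)\,p_t(p+v)\,dv\ge0,
$$
we obtain, for some $c=c(n,\sigma)>0$,
\begin{equation}\label{EXP}
c\,\big(\Per(F,B_1)-\Per(\CC,B_1)\big)\ge P_0+P_+-P_- ,
\end{equation}
where
\begin{gather*}
P_0:=\int_0^{+\infty}\!\int_{\R^N}2h\,\big(2R(t/f_0^2)-1\big)\,dx'\,\frac{dt}{t^{1+\sigma/2}},\\
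P_\pm:=\int_0^{+\infty}\!\iint_{\R^{2N}}\B_t(f_0\mp\bar f_0,\,h\mp\bar h)\,p_t(x'-y')\,dx'\,dy'\,\frac{dt}{t^{1+\sigma/2}}.
\end{gather*}
By \eqref{DOM}, $P_0$ converges absolutely, and it equals $4I_N(A)\int hf_0^{-\sigma}\,dx'=0$.

To bound $P_-$, we claim that, with $C$ absolute,
\begin{equation}\label{REM}
\B_\tau(1,q)\le C\,\Theta(q)\min\{\sqrt\tau,1\}\qquad\text{for all }q\ge-1,\ \tau>0 .
\end{equation}
Indeed, $\B_\tau(1,q)$ is bounded both by $q^2\sup p_\tau$ and by $2|q|\int p_\tau$, where the supremum and the integral are taken between $1$ and $1+q$. This proves \eqref{REM} if $\tau\ge1$ or $q\ge-1/2$. If $-1\le q<-1/2$, then $\B_\tau(1,q)\le2\int_0^{+\infty}v\,p_\tau(v)\,dv\le\sqrt\tau$, and \eqref{REM} holds again.

Let $p:=f_0+\bar f_0$. Then $h+\bar h$ is a convex combination of $p\psi$ and $p\bar\psi$, with weights $f_0/p$ and $\bar f_0/p$. By convexity and scaling,
$$
\B_t(p,h+\bar h)\le f_0\,\B_{t/p^2}(1,\psi)+\bar f_0\,\B_{t/p^2}(1,\bar\psi).
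$$
Using \eqref{REM}, the inequality $p\ge f_0$ and the symmetry between $x'$ and $y'$, we find
\begin{equation}\label{LOS}
P_-\le C\int_{\R^N}f_0\,\Theta(\psi)\int_0^{+\infty}\min\Big\{\frac{\sqrt t}{f_0},1\Big\}\frac{dt}{t^{1+\sigma/2}}\,dx'= C_\sigma\,\mathcal I,
\end{equation}
where $C_\sigma$ depends only on $\sigma$.

To bound $P_+$, fix $\theta\in(0,1/2)$ and restrict the integration to
$$
\mathcal W:=\big\{(t,x',y'):\ \theta f_0^2\le t\le2\theta f_0^2,\quad 0<\bar f_0-f_0\le\sqrt t\big\}.
$$
Let $\Theta_t(q):=\min\{q^2/\sqrt t,|q|\}$. If $|p|\le\sqrt t$, then $\B_t(p,q)\ge c_0\Theta_t(q)$, with $c_0>0$ absolute. Moreover $\Theta_t(h)\le4\Theta_t(h-\bar h)+4\Theta_t(\bar h)$. Hence, on $\mathcal W$,
\begin{equation}\label{SPL}
\B_t(f_0-\bar f_0,h-\bar h)\ge c_0\Big(\frac14\Theta_t(h)-\Theta_t(\bar h)\Big).
\end{equation}
We estimate the two terms using the law of large numbers. As $N\to+\infty$, $T_\vartheta-\sqrt{1+A^2\vartheta}\to0$ in probability, uniformly for $A\in[A_1,1]$ and $\vartheta\in[\theta/4,2\theta]$. In this range, $\sqrt{1+A^2\vartheta}-1$ stays uniformly away from the endpoints of $(0,\sqrt\vartheta)$.

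For the first term in \eqref{SPL}, fix $x'$ and $t=\vartheta f_0^2$, with $\vartheta\in[\theta,2\theta]$. The integral of $p_t(x'-y')$ over the $y'$ allowed by $\mathcal W$ equals $\P(0<T_\vartheta-1\le\sqrt\vartheta)$, which exceeds $1/2$ for large $N$. Also $\Theta_t(h)\ge f_0\Theta(\psi)$. So this term contributes at least $c_2\theta^{-\sigma/2}\mathcal I$, with $c_2>0$ absolute.

For the second term, note that $f_0<\bar f_0\le2f_0$ on $\mathcal W$. Thus $t=\vartheta\bar f_0^{\,2}$ with $\vartheta\in[\theta/4,2\theta]$, and $\Theta_t(\bar h)\le2\theta^{-1/2}\bar f_0\,\Theta(\bar\psi)$. For fixed $y'$, the integral of $p_t(x'-y')$ over $\{f_0<\bar f_0\}$ equals $\P(T_\vartheta<1)$, which tends to zero. So this term contributes $o(1)\,\mathcal I$ as $N\to+\infty$, for fixed $\theta$.

Choose $\theta$ with $c_2\theta^{-\sigma/2}\ge C_\sigma+2$, and then $N$ large. By \eqref{EXP} and \eqref{LOS},
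$$
c\,\big(\Per(F,B_1)-\Per(\CC,B_1)\big)\ge\mathcal I\ge0 .
$$
If $F$ is also a minimizer, then $f=f_0$ a.e., and equality holds in \eqref{RIE} for a.e.\ $(t,x',y')$. For $|y'|>1$ the slice $\bar J$ is a centered interval, so $p_t*\chi_{\bar J}$ is strictly decreasing in $|x_1|$. Equality then forces $J$ to be a centered interval. Hence $F=\CC$ up to a null set.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{OPT}}

We next show that a thin complement produces a low degree of homogeneity.

\begin{lemma}\label{HOM}
Let $\max\{2s-1,0\}<\alpha\le s$. There is $A_0\in(0,1]$ such that, for all large $N$ and all $A\in(0,A_0]$, there is a nontrivial function $u_0\ge0$ with the following properties. It is homogeneous of degree $\gamma\in(0,\alpha)$, it vanishes outside $\CC$, and it is the unique minimizer of $\D_{B_1}$ among the functions that agree with $u_0$ a.e.\ outside $\CC\cap B_1$.
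\end{lemma}

\begin{proof}
We follow the spectral description of $s$-harmonic functions on cones in \cite{TTV}. Let $\phi\ge0$ minimize $\mathcal R$ among the even functions whose trace on $\{z=0\}$ vanishes a.e.\ outside $\CC$. Write the minimum as $\gamma(\gamma+n-2s)$, with $\gamma>0$. If $\gamma<2s$, then $|X|^\gamma\phi(X/|X|)$ is the Poisson extension of its trace $u_0$. This trace is a weak solution of $(-\Delta)^su_0=0$, for test functions in $H^s(\R^n)$ with bounded support that vanish a.e.\ outside $\CC$. If $\gamma<s$, then $\D_{B_1}(u_0)$ is finite, and $u_0$ is the unique minimizer by strict convexity. So it only remains to prove that $\gamma<\alpha$.

On $S^n$, let $\varrho:=\sqrt{N(x_1^2+z^2)}$. We have $|\nabla_{S^n}\varrho|^2\le N$, and $\varrho\le A_0$ on the part of $\{z=0\}$ outside $\CC$. Hence $(\varrho^\alpha-A_0^\alpha)^+$ is a competitor. Under the measure $|z|^{1-2s}d\mathcal H^n$, the distribution of $\varrho$ has density proportional to $\varrho^{2-2s}(1-\varrho^2/N)^{(N-2)/2}$ on $(0,\sqrt N)$. Therefore, uniformly for $A\le A_0$,
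$$
\limsup_{N\to+\infty}\gamma\le\limsup_{N\to+\infty}\frac{\mathcal R\big((\varrho^\alpha-A_0^\alpha)^+\big)}{N-1}\le
\frac{\alpha^2\int_{A_0}^{+\infty}\varrho^{2\alpha-2s}e^{-\varrho^2/2}\,d\varrho}{\int_{A_0}^{+\infty}(\varrho^\alpha-A_0^\alpha)^2\varrho^{2-2s}e^{-\varrho^2/2}\,d\varrho}.
$$
As $A_0\to0$, the right hand side tends to $\alpha^2/(2\alpha+1-2s)$. This is less than $\alpha$, because $\alpha>2s-1$. It is thus enough to take $A_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OPT}]
Take $A_0$ from Lemma \ref{HOM} and $\sigma_1$ from Lemma \ref{STA}. For $\sigma\in(\sigma_1,1)$ and large $N$, we obtain a cone $\CC$ as in Proposition \ref{MIN} and a function $u_0$ as in Lemma \ref{HOM}.

By \cite[Lemmata 3.1 and 3.3]{DSV}, for each integer $j\ge1$ there is a minimizing pair $(u_j,E_j)$ in $B_1$ that agrees with $(u_0/j,\CC)$ outside $B_1$, and $u_j\ge0$. Let $v_j:=ju_j$. Comparison with $(u_0/j,\CC)$ gives
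$$
j^{-2}\D_{B_1}(v_j)+\Per(E_j,B_1)\le j^{-2}\D_{B_1}(u_0)+\Per(\CC,B_1).
$$
Since $\Per(E_j,B_1)\ge\Per(\CC,B_1)$, we deduce that $\D_{B_1}(v_j)\le\D_{B_1}(u_0)$ and $\Per(E_j,B_1)\to\Per(\CC,B_1)$.

By compactness, lower semicontinuity and the uniqueness in Proposition \ref{MIN}, we have $\chi_{E_j}\to\chi_\CC$ in $L^1(B_1)$. The sequence $v_j$ is precompact in $L^2(B_1)$. Any limit vanishes a.e.\ outside $\CC$ and has energy at most $\D_{B_1}(u_0)$, so it equals $u_0$ by Lemma \ref{HOM}. Thus $v_j\to u_0$ in $L^2(B_1)$, and $\Lambda(v_j)\to\Lambda(u_0)\in(0,+\infty)$.

The function $u_0$ is nontrivial and homogeneous of degree $\gamma\in(0,\alpha)$, hence $u_0\notin C^\alpha(B_{1/2})$. So no subsequence of $v_j$ is bounded in $C^\alpha(B_{1/2})$, and
$$
\frac{\|u_j\|_{C^\alpha(B_{1/2})}}{\Lambda(u_j)}=\frac{\|v_j\|_{C^\alpha(B_{1/2})}}{\Lambda(v_j)}\to+\infty .\qedhere
$$
\end{proof}

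A few words, finally, on the range $\sigma<\sigma_0$. Lemmata \ref{CUR}, \ref{QUA} and \ref{TOU} place no restriction on $\sigma$ other than $\sigma<2s$. The threshold enters when the bounds on $m$ are integrated in \eqref{TOT}: short times prevail because of the factor $(1-\sigma)^{-1}$, or else Lemma \ref{KIL} applies because $\alpha$ is small. For the remaining values of $\sigma$ one would need sharp lower bounds on $m(t)$ at intermediate and large times. Whether minimizing cones are trivial for all $0<\sigma<2s$ is, in our view, the main question left open.

\end{document}
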